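# Passive complementarity systems have no Zeno solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a passive complementarity system with analytic data switches only finitely often in finite time. The number of switches is bounded uniformly over all solutions in a compact set. No constraint qualification, rank condition or strict complementarity is needed. The result follows from a general theorem on discontinuous piecewise analytic systems whose constraint forces do no virtual work. That theorem also covers polyhedral sweeping processes, projected dynamical systems, and nonconvex subgradient flows with polyhedral pieces. As consequences, the flow of a passive system is subanalytic on compact sets, and time-stepping converges with order one.

## 1. Introduction

Consider the system
$$
\dot x=f(x,u)+G\lambda,\qquad \dot u=g(x,u),\qquad w=Hx+J\lambda+h(u),\qquad -\lambda\in\mathcal M(w). \tag{1}
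$$
Here $f,g,h$ are real analytic and $G,H,J$ are matrices. The operator $\mathcal M$ is maximal monotone, and its graph is a finite union of convex polyhedra. The variable $u$ can contain time, parameters, or the state of an exosystem. A *solution* is an absolutely continuous $(x,u)$ such that, for almost every $t$, some $\lambda$ satisfies (1).

When $\mathcal M$ is the normal cone of a polyhedron, (1) covers the polyhedral evolution variational inequalities of Tanwani, Brogliato and Prieur [1]. For the nonnegative orthant, the last relation reads $0\le\lambda\perp w\ge0$. If the data are also linear, (1) is a *linear complementarity system* (LCS).

We assume only condition (A1) of [1]:

> **(P)** $J+J^\top\succeq0$, and $\ker(J+J^\top)\subseteq\ker(PG-H^\top)$ for some symmetric $P\succ0$.

It holds for every linear system that is passive with a positive definite storage function.

### Previous results

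Existence and uniqueness under passivity are treated in [1, 2, 4, 5]. These results do not say whether infinitely many mode changes can occur in finite time. This is the *Zeno problem*, studied for LCS at least since [2, 3]. It matters in practice: event-driven and switch-detecting integrators, such as [15], need finitely many switches.

The known positive results are as follows.

- For Lipschitz piecewise analytic or piecewise affine vector fields, see Sussmann [6], Camlibel, Pang and Shen [8], and Shen [11]. Both [6] and [11] give uniform bounds.
- Shen and Pang [7] treat LCS in which $J$ is a P-matrix, with extensions under further hypotheses. Pang and Shen [9] treat strongly regular differential variational inequalities. Han and Pang [10] treat a class without strong regularity that includes compliant frictional contact.
- For discontinuous dynamics, there are results for bimodal piecewise affine systems [12] and for scalar LCS [13].
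- Langlois, Onwunta and Darbon [14] proved in 2026 that the gradient flow of a convex quadratic program has finitely many pieces, even on $[0,\infty)$.

To my knowledge, the problem was open for general passive LCS, where $J$ may be singular and the velocity jumps. It was open even for $\dot x\in Ax-N_K(x)$, with $K$ a polyhedron and $A$ an arbitrary matrix.

### The new result

**Theorem 1.** *Assume (P). For every compact set $K$ there is $N$ with the following property. For every $T>0$ and every solution $(x,u):[0,T]\to K$ of (1), one can remove at most $N(1+T)$ points from $(0,T)$ so that, on each remaining interval:*

1. *the state $(x,u)$, the least-norm multiplier $\lambda$ satisfying (1), and the corresponding $w$ are analytic, and extend analytically past both endpoints;*
2. *every component of $\lambda$ and $w$ has constant sign ($+$, $-$ or $0$).*

*If $f,g,h$ are linear and the graph of $\mathcal M$ is a cone, one $N$ works for all solutions. In particular, a passive LCS switches at most $N(1+T)$ times on $[0,T]$, whatever its initial state.*

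A multiplier has to be selected because multipliers need not be unique.

Theorem 1 follows from a geometric result, Theorem 2, which needs neither monotonicity nor uniqueness of solutions. Section 6 gives further consequences. It also shows that neither (P) nor analyticity can be dropped. The proof uses compactness and gives no explicit value of $N$.

## 2. The geometric theorem

Write $z=(x,u)\in\mathbb R^n\times\mathbb R^p$, where $n,p\ge0$. Fix finitely many affine functions $\ell_i$ of $z$. A *cell* is a nonempty set obtained by prescribing the sign of every $\ell_i$. Write $S\preceq C$ if the cells $S,C$ satisfy $S\subseteq\overline C$. Let $T_C$ be the linear space parallel to the affine hull of $C$, and put
$$V_C=\{v\in\mathbb R^n:(v,0)\in T_C\}.$$
For a set $E$, let $E_u=\{x:(x,u)\in E\}$ denote its slice at $u$.

Let $D$ be a closed union of cells whose slices $D_u$ are all convex. Let $P(z)$ be an analytic field of symmetric positive definite $n\times n$ matrices on an open set $\Omega$. For every cell $C\subseteq D$, let $\omega_C:\Omega\to\mathbb R^n$ and $g_C:\Omega\to\mathbb R^p$ be analytic. Assume that
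$$
\omega_C(z)-\omega_S(z)\perp V_S,\qquad g_C(z)=g_S(z)\qquad\text{whenever }S\preceq C,\ z\in S\cap\Omega. \tag{2}
$$

A *trajectory* is an absolutely continuous curve in $D\cap\Omega$ such that, for almost every $t$,
$$
P(z)\dot x-\omega_C(z)\perp V_C,\qquad \dot u=g_C(z),\qquad\text{where $C$ is the cell containing }z(t). \tag{3}
$$
The first condition says that the constraint forces do no virtual work. A *switching time* is an interior time near which the cell containing $z(\cdot)$ is not constant. The switching times form a relatively closed set.

**Theorem 2.** *For every compact $K\subset\Omega$ there is $N$ such that every trajectory $z:[0,T]\to K$ has at most $N(1+T)$ switching times.*

The proof is an induction over cells. Near a cell $S$, many switches force the direction of the displacement from $S$ to keep moving. A blow-up turns this motion into a polygonal path, which Section 3 rules out. The main difficulty is that speeds in different cells can have different orders of magnitude.

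Comparison with a reference trajectory is in the spirit of [6, 7]. The use of a homogeneous potential to control directions is familiar from work on Thom's gradient conjecture [16].

### The velocity in a cell

For each $C$, fix a linear map $A_C:\mathbb R^p\to\mathbb R^n$ such that $x-A_Cu\in V_C$ for all $(x,u)\in T_C$. Given a symmetric $Q\succ0$, $\eta\in\mathbb R^n$ and $a\in\mathbb R^p$, define
$$
\mathsf v_C(Q,\eta,a)=(v,a),\qquad\text{where }v\in A_Ca+V_C\text{ and }Qv-\eta\perp V_C .
$$
This determines $v$ uniquely. The map $\mathsf v_C$ is analytic in $Q$ and linear in $(\eta,a)$. It vanishes exactly when $a=0$ and $\eta\perp V_C$, a condition independent of $Q$.

The derivative of $\ell_i(z(t))$ vanishes almost everywhere on the zero set of this function. So a trajectory satisfies $\dot z\in T_C$ almost everywhere, and (3) gives
$$
\dot z=F_C(z):=\mathsf v_C\big(P(z),\omega_C(z),g_C(z)\big). \tag{4}
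$$
Thus trajectories in a compact set are uniformly Lipschitz. Between switching times they solve an analytic ODE.

### Two standard facts

**(F1) Uniform finiteness.** Let $F$ be an analytic vector field and $\psi$ an analytic function on an open set, and let $K$ be a compact subset. There is $B$ such that, along any integral curve of $F$ in $K$ of duration at most $1$, $\psi$ either vanishes identically or has at most $B$ zeros. Indeed, the short-time flow near $K$ is definable in the o-minimal structure $\mathbb R_{\rm an}$, and definable families have uniformly finitely many connected components [17].

**(F2) Hoffman's bound [18].** If $E$ is a closed convex polyhedron and $E_e\neq\emptyset$, there is $L$ such that $\operatorname{dist}(x,E_e)\le L|u-e|$ for all $(x,u)\in E$.

## 3. Chains in a fan

In this section all the $\ell_i$ are linear, so the cells are cones. We write points as $y=(x,u)$.

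A *datum* is a family $d=((\eta_C)_{C\subseteq D},a)$ of constant vectors $\eta_C\in\mathbb R^n$ and $a\in\mathbb R^p$ such that
$$\eta_C-\eta_{C'}\perp V_{C'}\qquad\text{whenever }C'\preceq C.$$
The data form a finite-dimensional vector space. Put $\mathsf v_C(Q,d)=\mathsf v_C(Q,\eta_C,a)$.

Fix $Q$ and a finite list of data $d^1,\dots,d^m$. Let $\bar v_C$ be the first nonzero vector among $\mathsf v_C(Q,d^1),\dots,\mathsf v_C(Q,d^m)$, or $0$ if there is none.

A *chain* is a finite or infinite sequence $y_0,y_1,\dots$ in $D\setminus\{0\}$, together with cells $C_k\subseteq D$, such that
$$
y_k,y_{k+1}\in\overline{C_k},\qquad y_{k+1}=\beta_ky_k+\gamma_k\bar v_{C_k},\qquad \beta_k,\gamma_k\ge0. \tag{5}
$$
A single point counts as a chain. Multiplying the points by arbitrary positive factors gives another chain.

A nonzero point is *outgoing* if it is a positive multiple of $\bar v_C$ for some $C$ whose closure contains it. It is *incoming* if it is a negative multiple of such a $\bar v_C$.

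**Lemma 3.**

*(a) No chain starts at an outgoing point and ends at an incoming point.*

*(b) For every infinite chain, the directions $\theta_k=y_k/|y_k|$ satisfy*
$$\liminf_{r\to\infty}\frac1r\sum_{k<r}|\theta_{k+1}-\theta_k|=0.$$

**Normalizations.** A linear change of $x$ makes $Q=I$. We may replace each $\eta_C^j$ by its orthogonal projection onto $V_C$, and assume that the range of $A_C$ is orthogonal to $V_C$. Then
$$\mathsf v_C(I,d^j)=(\eta_C^j+A_Ca^j,\ a^j).$$

Discard all data after the first one with $a^j\ne0$. If there is no such datum, append the zero datum. Neither operation changes any $\bar v_C$. Now $a^1=\dots=a^{m-1}=0$, and we put $a=a^m$. There are two kinds of cells.

- $C$ is *fast* if $\eta_C^j\ne0$ for some $j<m$. Its *level* is the least such $j$, and $\bar v_C=(\eta_C^j,0)$.
- Otherwise $C$ is *slow* and has level $m$. Then $\bar v_C=(b_C,a)$, where $b_C=\eta^m_C+A_Ca$. If $a=0$, this vector is zero.

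A step (5) has the level of its cell.

### Proof of (a)

For $(x,0)\in\overline C$, put
$$\psi(x)=\big(\langle\eta_C^1,x\rangle,\dots,\langle\eta_C^{m-1},x\rangle\big).$$
This does not depend on $C$. Indeed, if $C'$ is the cell containing $(x,0)$, then $C'\preceq C$ and $x\in V_{C'}$.

Let $\mathcal O_0$ be the set of $(x,0)\in D$ for which $\psi(x)$ is lexicographically positive, meaning that it is nonzero and its first nonzero entry is positive. Let $\mathcal O_1=\{(x,\rho a)\in D:\rho>0\}$ if $a\neq0$, and $\mathcal O_1=\emptyset$ otherwise. By the formulas for $\bar v_C$, the set $\mathcal O_0\cup\mathcal O_1$ contains every outgoing point and no incoming point.

If $y_k\in\mathcal O_0$, then $C=C_k$ is fast, say of level $j$. Hence $u_{k+1}=0$ and
$$\psi(x_{k+1})=\beta_k\psi(x_k)+\gamma_k\big(\langle\eta_C^i,\eta_C^j\rangle\big)_{i<m}.$$
Both vectors on the right are lexicographically positive, so $y_{k+1}\in\mathcal O_0$.

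If $y_k\in\mathcal O_1$ and $\beta_k>0$, then $y_{k+1}\in\mathcal O_1$. If $\beta_k=0$, then $y_{k+1}$ is outgoing. So no chain leaves $\mathcal O_0\cup\mathcal O_1$. ∎

### Proof of (b)

Let $j_k$ be the level of step $k$. We use the following averaging principle.

Suppose that $\delta_k\ge0$, and that the real sequences $E_k^1,\dots,E_k^m$ are bounded along a common subsequence. Suppose also that, for constants $c,L>0$,
$$
E^j_{k+1}-E^j_k\ \ge\ -o(1)+
\begin{cases}
0,& j<j_k,\\
c\min(\delta_k,\delta_k^2),& j=j_k,\\
-L\delta_k,& j>j_k.
\end{cases} \tag{6}
$$
Then $\sum_{k<r}\delta_k=o(r)$ along that subsequence.

To see this, assume inductively that the steps of level below $j$ contribute $o(r)$. Summing (6) gives $\sum_{k<r,\,j_k=j}\min(\delta_k,\delta_k^2)=o(r)$. For every $\kappa\in(0,1]$ we have $\delta\le\kappa+\kappa^{-1}\min(\delta,\delta^2)$. So the steps of level $j$ also contribute $o(r)$.

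**Case A: $|u_k|/|y_k|\to0$.** Scale so that $|y_k|=1$. Put
$$\delta_k=|y_{k+1}-y_k|,\qquad E_k^j=\langle\eta^j_{C_k},x_k\rangle\quad(j<m),\qquad E_k^m=0.$$
Every limit point of $(y_k)$ has $u=0$, where $\psi$ is independent of the cell. By compactness, $\langle\eta^j_{C_{k+1}}-\eta^j_{C_k},x_{k+1}\rangle\to0$. Therefore
$$
E^j_{k+1}-E_k^j=\langle\eta^j_{C_k},x_{k+1}-x_k\rangle+o(1)\qquad(j<m). \tag{7}
$$
This gives (6) for $j\ne j_k$.

A fast step moves along a great circle toward $\bar v_{C_k}$. If the angle to $\bar v_{C_k}$ falls from $\alpha$ to $\alpha'$, then
$$\cos\alpha'-\cos\alpha=2\sin\tfrac{\alpha+\alpha'}2\,\sin\tfrac{\alpha-\alpha'}2\ \ge\ 2\sin^2\tfrac{\alpha-\alpha'}2=\tfrac12\delta_k^2 .$$
This gives (6) for $j=j_k<m$.

For slow steps it suffices to show that $\delta_k\to0$. This is clear if $a=0$. Otherwise the $u$-component of (5) gives $\gamma_k=o(1+\beta_k)$, and taking norms in (5) gives $|1-\beta_k|=O(\gamma_k)$. Hence $\beta_k\to1$ and $\gamma_k\to0$. The averaging principle proves (b) in this case.

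**Case B: $\limsup|u_k|/|y_k|>0$.** No fast step has $\beta_k=0$, because the chain would then stay in $\mathcal O_0$. We claim that, after rescaling and deleting finitely many points, the following hold: $u_k\to e\ne0$, every fast step has $\beta_k=1$, and one of these alternatives applies.

- **(B0)** $|x_{k+1}-x_k|\to0$ along the slow steps.
- **(B+)** $e=a$, and in each slow step $x_{k+1}$ lies on the segment $[x_k,b_{C_k}]$.
- **(B−)** $e=-a$, and in each slow step $x_k$ lies on the segment $[x_{k+1},-b_{C_k}]$.

To prove the claim, first scale so that every $\beta_k$ is $0$ or $1$. If $a=0$, then $u_k$ is constant and (B0) holds. Suppose $a\ne0$, and put $\rho_k=\langle u_k,a\rangle/|a|^2$.

If some $\beta_k$ is $0$, or if $\sum\gamma_k$ over the slow steps diverges, then eventually $\rho_k>0$, and $u_k/\rho_k\to a$. Dividing $y_k$ by $\rho_k$ gives (B+).

Otherwise $u_k$ converges. If its limit is nonzero, (B0) holds. If its limit is zero, then $u_k=\rho_ka$ with $\rho_k\uparrow0$. Every $\rho_k$ is negative, since we are not in Case A. Dividing $y_k$ by $|\rho_k|$ gives (B−). This proves the claim.

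Since $u_k\to e$ and we are in Case B, $x_k$ is bounded along a subsequence. Put $\delta_k=|x_{k+1}-x_k|$. As $|y_k|$ is bounded below, we have $|\theta_{k+1}-\theta_k|=O(\delta_k)+o(1)$. It remains to construct sequences satisfying (6).

*Moving to the limit slice.* There are finitely many polyhedra $\overline C\cap\overline{C'}$, and their projections to $u$-space are closed. So for large $k$ the slice $(\overline{C_{k-1}}\cap\overline{C_k})_e$ is nonempty. By (F2) it contains a point $\xi_k$ with $\xi_k-x_k\to0$. Both $\xi_k$ and $\xi_{k+1}$ lie in $(\overline{C_k})_e$.

*Potentials.* For each $j$ there is a continuous function $\phi^j$ on $D_e$ such that $\phi^j-\langle\eta^j_C,\cdot\rangle$ is constant on every $(\overline C)_e$.

Indeed, near a point $\xi^0\in D_e$, use the formula $\langle\eta_C^j,\xi-\xi^0\rangle$ for $\xi\in(\overline C)_e$. It is independent of $C$: the cell $C'$ containing $(\xi,e)$ has $(\xi^0,e)$ in its closure, so $\xi-\xi^0\in V_{C'}$. These local potentials differ by locally constant functions. They glue because $D_e$ is convex, hence simply connected.

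*The levels $j<m$.* Put $E_k^j=\phi^j(\xi_k)$. Then (7) holds. For $j=j_k$, its right-hand side is $|\eta_{C_k}^j|\delta_k+o(1)$. So (6) holds for all $j<m$.

*The level $m$.* In case (B0), take $E_k^m=0$. In cases (B$\pm$), put
$$W(\xi)=\big(L_0+|\xi|^2\mp2\phi^m(\xi)\big)^{1/2},\qquad E_k^m=\mp W(\xi_k),$$
with $L_0$ large. On $(\overline C)_e$ we have $\xi-A_Ce\in V_C$, so $\langle A_Ca,\xi\rangle$ is constant there. Hence on that set, with $b_C=\eta^m_C+A_Ca$,
$$W(\xi)=\big(|\xi\mp b_C|^2+\kappa_C\big)^{1/2}\qquad\text{for a constant }\kappa_C>0.$$
This expression is $1$-Lipschitz, which gives (6) for fast steps.

In (B+), a slow step decreases $|x-b_C|$ by exactly $\delta_k$. In (B−), it increases $|x+b_C|$ by exactly $\delta_k$. By convexity, for $t\ge0$,
$$\sqrt{(t+\delta)^2+\kappa_C}-\sqrt{t^2+\kappa_C}\ \ge\ \sqrt{\delta^2+\kappa_C}-\sqrt{\kappa_C}\ \ge\ c\min(\delta,\delta^2).$$
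This gives (6) for slow steps, and the averaging principle applies. ∎

## 4. Proof of Theorem 2

For a cell $S\subseteq D$, let $\operatorname{st}(S)$ be the union of the cells $C\subseteq D$ with $S\preceq C$. This *star* is relatively open in $D$. We prove the following.

> **Claim $(S)$.** The number of switching times is uniformly bounded over all trajectories in $K\cap\operatorname{st}(S)$ of duration at most $1$.

This implies the theorem. The stars cover the compact set $K\cap D$, and trajectories in $K$ are uniformly Lipschitz. So every arc of some fixed small duration lies in one star.

We use downward induction on $\dim S$. If $\operatorname{st}(S)=S$, there are no switches. Assume from now on that the claim holds for all cells of larger dimension.

### Step 1. Normal coordinates

Consider a substitution $x=X\tilde x+Yu+x_0$ with $X$ invertible. It replaces $P$ by $X^\top PX$ and $\omega_C$ by $X^\top(\omega_C-PYg_C)$, and it preserves all hypotheses. So does an invertible affine change of $u$.

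Taking $Y=A_S$ and choosing bases, we may assume that $x=(x',x'')$, $u=(u',u'')$, and that the affine hull of $S$ is $\{x'=0,\ u'=0\}$. Write
$$z=(y,s),\qquad y=(x',u'),\qquad s=(x'',u''),\qquad \theta=y/|y|.$$

The $\ell_i$ that vanish on $S$ are linear forms in $y$, and their only common zero is $0$. Their cells $\hat C$ correspond bijectively to the cells $C\succeq S$, preserving $\preceq$. For $z\in\operatorname{st}(S)$, we have $z\in C$ if and only if $y\in\hat C$. The closure of each $\hat C$ is a *pointed* convex cone, that is, it contains no line.

Let $\hat D$ be the union of the $\hat C$ with $C\subseteq D$. For a fixed $(0,s_0)\in S$, it is the set of $y$ such that $(\epsilon y,s_0)\in D$ for all small $\epsilon>0$. It is closed and has convex slices, so Section 3 applies to it.

The stars of the nonzero cones form an open cover of the unit sphere in $\hat D$. A Lebesgue number for this cover, together with the induction hypothesis, gives $\varepsilon>0$ and $N_0$ such that:

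> $(*)$ If a trajectory in $K\cap\operatorname{st}(S)$ has duration at most $1$, $y$ does not vanish on it, and its directions $\theta$ form a set of diameter at most $\varepsilon$, then it has at most $N_0$ switching times.

In particular, switching times cannot accumulate where $y\ne0$.

Suppose that Claim $(S)$ fails. By subdivision and compactness, there are trajectories $z^\nu:I^\nu\to K\cap\operatorname{st}(S)$ with the following properties:

- $|I^\nu|\to0$;
- $z^\nu$ has at least $\nu$ switching times, possibly infinitely many;
- $z^\nu$ converges uniformly to a point $z_*$.

By $(*)$, the $y$-component of $z_*$ is zero. Since $z_*$ is a limit of points of $\operatorname{st}(S)$, it follows that $z_*\in\overline S$.

We now omit the index $\nu$ and pass to subsequences freely. The symbols $O$ and $o$ refer to $\nu\to\infty$ and are uniform in time.

### Step 2. A base time with many records

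If $\nu\ge4^k$, divide $I$ into $4^k$ consecutive compact intervals, each with a switching time in its interior. On each of them $\max|y|>0$.

Select an interval on which this maximum is largest. Keep only the larger of the two blocks of intervals on either side of it, and repeat within that block. This can be done $2k$ times. At least $k$ of the selected intervals lie on the same side of the last one.

Reversing time replaces $(\omega_C,g_C)$ by its negative and preserves all hypotheses. So we may assume that these $k$ intervals lie to the right. Let $t_*$ be the left endpoint of the last selected interval, and put
$$R(t)=\max_{[t_*,t]}|y|\qquad(t\ge t_*).$$
Call $t$ a *record* if $|y(t)|=R(t)>0$. Each of the $k$ intervals contains a record. Keeping every second one, we obtain records that are separated by switching times. Their number tends to infinity with $\nu$.

### Step 3. Comparison with an analytic curve

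Split $P$ into blocks according to $x=(x',x'')$. For $C\succeq S$, put
$$Q=P_{11}-P_{12}P_{22}^{-1}P_{21},\qquad \eta_C=\omega_C'-P_{12}P_{22}^{-1}\omega_C''.$$
The space $V_C$ is the product of $V_{\hat C}$ and the whole $x''$-space. So (3) gives, almost everywhere,
$$
P_{21}\dot x'+P_{22}\dot x''=\omega_C''(z),\qquad \dot y=\mathsf v_{\hat C}\big(Q(z),\eta_C(z),g_C'(z)\big). \tag{8}
$$

Take an open ball $\mathcal B\subset\Omega$ around $z_*$. For $S\preceq C'\preceq C$, the relations $\omega_C-\omega_{C'}\perp V_{C'}$ and $g_C=g_{C'}$ hold on $S\cap\mathcal B$, by (2) and continuity. This is a nonempty open subset of $\mathcal B\cap\{y=0\}$. By analyticity, the relations hold on all of $\mathcal B\cap\{y=0\}$.

On that set, therefore, $\omega_C''=\omega_S''$, and
$$d(s)=\big((\eta_C(0,s))_C,\ g_S'(0,s)\big)$$
is a datum for $\hat D$. Define the analytic maps
$$v_C(s)=\mathsf v_{\hat C}\big(Q(0,s),d(s)\big),\qquad Z(s)=(P_{22}^{-1}\omega_S'',\,g_S'')(0,s).$$
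Since $\dot z$ is bounded, (8) implies
$$\frac{d}{dt}\Big[s+\big(P_{22}^{-1}P_{21}(z)\,x',\,0\big)\Big]=Z(s)+O(|y|).$$
Hence $s(t)=s(t_*)+\int_{t_*}^tZ(s)+O(R(t))$.

Let $\sigma$ solve $\dot\sigma=Z(\sigma)$ with $\sigma(t_*)=s(t_*)$. As $R$ is nondecreasing, Gronwall's inequality gives $|s(t)-\sigma(t)|=O(R(t))$. Thus, for almost every $t\ge t_*$,
$$
\dot y(t)=v_C(\sigma(t))+O(R(t))\qquad\text{when }z(t)\in C. \tag{9}
$$

### Step 4. Freezing the directions of the velocities

Given $\delta>0$, choose finitely many linear forms whose signs determine whether a vector is zero and, if it is not, its direction up to $\delta$. Apply (F1) to $Z$ and to these forms composed with each $v_C$.

We find $B(\delta)$, independent of $\nu$, such that $I\cap[t_*,\infty)$ can be cut at $B(\delta)$ or fewer points with the following effect. On each remaining open interval, each $v_C(\sigma(t))$ either vanishes identically, or never vanishes and has direction varying by at most $\delta$.

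Let $\delta\to0$ so slowly that the number of records from Step 2, divided by $B(\delta)+1$, tends to infinity. One of the open intervals, say $U$, then contains a number of these records tending to infinity. Let $\tau$ be a middle one. The number of switching times in $U$ tends to infinity on both sides of $\tau$.

Along a subsequence, the data $d(\sigma(\tau))$ have an expansion
$$d(\sigma(\tau))=\sum_{j=1}^m\epsilon_j\,d^j,\qquad \epsilon_j>0,\qquad \epsilon_{j+1}/\epsilon_j\to0,$$
where $m\ge0$ and the data $d^j$ do not depend on $\nu$. To obtain it, let $d^1$ be a limit of the normalized data and subtract the orthogonal projection onto $d^1$. Repeat until the remainder is zero along a subsequence.

Define $\bar v_C$ as in Section 3, using $Q(z_*)$ and $d^1,\dots,d^m$. Whether $\mathsf v_{\hat C}(Q,d^j)$ vanishes does not depend on $Q$. So if $\bar v_C=0$, then $v_C(\sigma(\tau))=0$. Otherwise the direction of $v_C(\sigma(\tau))$ tends to that of $\bar v_C$. Consequently, uniformly on $U$,
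$$
v_C(\sigma(t))=\alpha_C(t)\,\big(\bar v_C+o(1)\big),\qquad \alpha_C\ge0, \tag{10}
$$
with $\alpha_C\equiv0$ if $\bar v_C=0$.

### Step 5. The limit of one arc

Let $[t,t']\subset U$ be intervals, depending on $\nu$, on whose interiors $z$ lies in a fixed cell $C$. Put $\gamma(r)=\int_t^r\alpha_C$. Integrating (9) and (10), and using $|I|\to0$, gives
$$y(r)=y(t)+\gamma(r)(\bar v_C+o(1))+o(R(r)).$$
This forces $\gamma(r)=O(R(r))$. Therefore
$$
y(r)=y(t)+\gamma(r)\bar v_C+o(R(r)),\qquad r\in[t,t']. \tag{11}
$$

Call the sequence of times $t$ *visible* if $y(t)\neq0$ and $R(t)=O(|y(t)|)$. Suppose that $t$ is visible and $\theta(t)\to\vartheta$. Put $M(r)=|y(t)|+\gamma(r)$.

Taking maxima in (11) gives $R(r)\le R(t)+O(\gamma(r))+o(R(r))$, so $R(r)=O(M(r))$. Pass to a subsequence along which $\gamma(t')/M(t')\to\mu\in[0,1]$, and put
$$\zeta=(1-\mu)\vartheta+\mu\bar v_C.$$
By (11), $y(t')/M(t')\to\zeta$. Since $\gamma/M$ is nondecreasing, all the points $y(r)/M(r)$ lie within $o(1)$ of the segment $[\vartheta,\zeta]$. Both $\vartheta$ and $\zeta$ lie in the closure of $\hat C$. There are two possibilities.

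1. **$\zeta=0$.** Then $\vartheta$ is incoming.
2. **$\zeta\ne0$.** Then $t'$ is visible and $\theta(t')\to\vartheta':=\zeta/|\zeta|$. The pair $\vartheta,\vartheta'$ is a step of the form (5), with $\beta>0$ if $\mu<1$.

In the second case the segment $[\vartheta,\zeta]$ avoids $0$, because the cone is pointed. So $y\ne0$ on $[t,t']$ for large $\nu$, and
$$
\limsup_{\nu\to\infty}\ \operatorname{diam}\theta([t,t'])\le|\vartheta'-\vartheta|. \tag{12}
$$

### Step 6. The contradiction

Put $t_0=\tau$. This time is visible because it is a record. Assume $\theta(t_0)\to\vartheta_0$.

*Forward construction.* Suppose $t_k$ is visible. Switching times do not accumulate at $t_k$, so for large $\nu$ there is a next switching time $t_{k+1}\in U$. Pass to a subsequence on which the cell between $t_k$ and $t_{k+1}$ is fixed, and apply Step 5. Either $\vartheta_k$ is incoming and we stop, or we obtain a visible $t_{k+1}$ and the next point $\vartheta_{k+1}$ of a chain.

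*Backward construction.* Suppose $k\le0$ and $|y(t_k)|/R(\tau)$ is bounded away from zero. Let $t_{k-1}\in U$ be the preceding switching time, and again fix the cell. Along a subsequence, one of the following holds.

- $|y(t_{k-1})|/R(\tau)\to0$. Then (11) shows that $\vartheta_k$ is outgoing, and we stop.
- $|y(t_{k-1})|/R(\tau)$ is bounded away from zero. Then $t_{k-1}$ is visible. In Step 5 we have $M(t_k)=O(R(\tau))$, so $\mu<1$ and $\zeta\ne0$. This gives a preceding point $\vartheta_{k-1}$, joined to $\vartheta_k$ by a step with $\beta>0$.

If a construction does not stop, take a diagonal subsequence.

Any $N_0+3$ consecutive arcs contain more than $N_0$ switching times in the interior of their union. By $(*)$ and (12),
$$
\text{any $N_0+3$ consecutive steps satisfy }\sum|\vartheta_{k+1}-\vartheta_k|\ge\varepsilon. \tag{13}
$$

An infinite forward chain would thus contradict Lemma 3(b). An infinite backward chain has $\beta>0$ in every step. Read in reverse, it is a chain for the data $-d^1,\dots,-d^m$, and it too would contradict Lemma 3(b).

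So both constructions stop. They produce a chain from an outgoing point to an incoming point, contrary to Lemma 3(a). This proves Claim $(S)$ and Theorem 2. ∎

## 5. Proof of Theorem 1

Adjoin to $u$ the variable $v=h(u)$, with $\dot v=Dh(u)\,g(x,u)$, and put $q=Hx+v$. As in [1], the last two relations in (1) are equivalent to
$$-\lambda\in\Phi(q),\qquad \Phi=(\mathcal M^{-1}+J)^{-1}.$$
The operator $\Phi$ is maximal monotone, so the closure of its domain is convex [19, 12.41 and 12.44]. Its graph is a finite union of polyhedra. Hence $\operatorname{dom}\Phi$ is closed and convex.

Each of these polyhedra has a piecewise affine section over its projection to $q$-space, for instance the least-norm section. So there is a hyperplane arrangement in $q$-space such that $\operatorname{dom}\Phi$ is a union of cells $c$, each carrying an affine selection $\mu_c(q)\in\Phi(q)$. Since the graph is closed, this inclusion also holds on $\overline c$.

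Let $q\in c$ and $\mu\in\Phi(q)$. We claim that
$$
PG\big(\mu-\mu_c(q)\big)\perp H^{-1}(T_c). \tag{14}
$$
Put $\xi=\mu-\mu_c(q)$. Monotonicity of $\mathcal M^{-1}$ gives $\langle J\xi,\xi\rangle\le0$. So $\xi\in\ker(J+J^\top)$, and (P) gives $PG\xi=H^\top\xi$.

For $r\in T_c$ and small $\epsilon$ of either sign, monotonicity of $\Phi$ gives
$$\langle\mu_c(q+\epsilon r)-\mu,\ \epsilon r\rangle\ge0.$$
Dividing by $|\epsilon|$ and letting $\epsilon\to0$ shows that $\xi\perp T_c$. This proves (14).

Pull the arrangement back by the surjective linear map $(x,u,v)\mapsto q$. The cell $C$ over $c$ has $V_C=H^{-1}(T_c)$. Let $D$ be the preimage of $\operatorname{dom}\Phi$, and set
$$\omega_C=Pf-PG\mu_c(q),\qquad g_C=(g,\ Dh\,g).$$
Applying (14) with $\mu$ the selection from an adjacent cell gives (2). Applying it with $\mu=-\lambda$ gives (3).

Thus every solution of (1) is a trajectory. By Theorem 2 it consists of $O(1+T)$ arcs of the analytic vector fields $F_C$ in (4).

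It remains to treat the multiplier. Put $b=\dot x-f$. The admissible multipliers form the closed convex set
$$\Lambda(q,b)=\{\lambda\in-\Phi(q):G\lambda=b\}.$$
The graph of $\Lambda$ is a finite union of polyhedra, so its domain is closed. The least-norm element of $\Lambda(q,b)$ is the least-norm solution of the active equations of one of these polyhedra. It is therefore given by one of finitely many affine functions of $(q,b)$. The set where a given formula is correct and yields given signs of $\lambda$ and $w=q+J\lambda$ is semialgebraic.

Along an arc of $F_C$, the pair $(q,b)$ is a fixed analytic function of the state, and it stays in the domain of $\Lambda$. Apply (F1) to the polynomials defining these semialgebraic sets. After $O(1+T)$ further cuts, one formula and one sign pattern hold on each interval. This proves statements 1 and 2.

In the linear conic case, positive multiples of solutions are solutions, and their least-norm multipliers scale by the same factor. Every solution on $[0,T]$ can be scaled into the unit ball. So the constant for that ball works for all solutions. ∎

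## 6. Consequences and sharpness

**Corollary 4 (curved constraints).** *Let $f(t,x)$ and $c_1(t,x),\dots,c_r(t,x)$ be analytic. Assume that the gradients $\nabla_xc_i$ of the active constraints are linearly independent at every feasible point. Consider the solutions of*
$$\dot x=f+\sum_i\lambda_i\nabla_xc_i,\qquad 0\le\lambda_i\perp c_i\ge0,$$
*whose graphs lie in a given compact set. They are piecewise analytic, with uniformly boundedly many changes of active set.*

This covers projected dynamical systems and sweeping processes with such constraints. The feasible sets need not be convex.

*Proof.* Near a feasible point, choose analytic coordinates $x=X(t,\xi)$ in which the active constraints are coordinates $\xi_i$. Then
$$X_\xi^\top X_\xi\,\dot\xi-X_\xi^\top(f-X_t)=\sum_i\lambda_ie_i.$$
The right-hand side is normal to the current face, so this is (3) with $u=t$. Cover the compact feasible set by finitely many charts. By (4), speeds are uniformly bounded, so every arc of some fixed small duration lies in a compact part of one chart. Apply Theorem 2. ∎

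**Corollary 5 (nonconvex subgradient flows).** *Let $\varphi:\mathbb R^n\to\mathbb R$ be continuous. Suppose that on each cell $C$ of a finite hyperplane arrangement it agrees with a function $\varphi_C$ analytic on $\mathbb R^n$. Let $f$ be analytic, and let $\partial$ denote the Clarke subdifferential. Then the bound of Theorem 2 holds for all solutions of $\dot x\in f(x)-\partial\varphi(x)$.*

*Proof.* Take $P=I$ and $\omega_C=f-\nabla\varphi_C$. If $S\preceq C$, then $\varphi_C=\varphi_S$ on $S$, which gives (2). At $x\in S$, the set $\partial\varphi(x)$ is the convex hull of the gradients $\nabla\varphi_C(x)$ over the open cells $C\succeq S$. This gives (3). ∎

For example, consider a ReLU network with one hidden layer, finitely many data points and an analytic loss. Its gradient flow changes activation pattern only finitely often on compact time intervals.

**Corollary 6 (tame flow and first-order convergence).** *Assume (P).*

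*(a) Let $K$ be compact and semialgebraic, and let $T<\infty$. Consider the triples $(t,z_0,z_1)$, with $0\le t\le T$, such that a solution of (1) in $K$ goes from $z_0$ to $z_1$ in time $t$. They form a globally subanalytic set.*

*(b) Let $u=t$, and let $f$ be Lipschitz in $x$, uniformly for $t\in[0,T]$. Let $x$ be a solution on $[0,T]$. Suppose that $x_0=x(0)$ and, with $t_k=k\Delta$,*
$$x_{k+1}=x_k+\Delta\big(f(x_k,t_k)+G\lambda_{k+1}\big),\qquad -\lambda_{k+1}\in\mathcal M\big(Hx_{k+1}+J\lambda_{k+1}+h(t_{k+1})\big).$$
*Then $\max_k|x_k-x(t_k)|=O(\Delta)$ as $\Delta\to0$.*

*Proof.* (a) Every such solution is a concatenation of boundedly many short arcs of the fields $F_C$. The short-time flows are definable in $\mathbb R_{\rm an}$. So is the condition that an arc stays in $K$ and satisfies (1) at all interior times.

(b) We use Moreau's observation [20] that a velocity of bounded variation yields order one.

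By the proof of (14), $(J+J^\top)\Phi$ is single-valued. It is affine on each closed cell of its convex domain, and hence Lipschitz. By (P), $PG-H^\top=W(J+J^\top)$ for some matrix $W$. Together with monotonicity of $\Phi$, this gives
$$\langle PG(\lambda-\tilde\lambda),x-\tilde x\rangle\le L|x-\tilde x|^2$$
for multipliers $\lambda,\tilde\lambda$ at states $x,\tilde x$ and the same time.

By Theorem 1, $\dot x$ has bounded variation. So the exact solution, with multipliers $\lambda(t_{k+1}^-)$, satisfies the scheme up to residuals $r_k$ with
$$\sum_k|r_k|\le\Delta\operatorname{Var}(\dot x)+O(\Delta)=O(\Delta).$$
In the norm defined by $P$, the errors $e_k=x_k-x(t_k)$ satisfy
$$(1-L'\Delta)|e_{k+1}|_P\le(1+L'\Delta)|e_k|_P+|r_k|_P.$$
The discrete Gronwall inequality finishes the proof. ∎

Finally, we show that the hypotheses are needed. When $H=I$ and $J=0$, condition (P) says that $G$ is symmetric positive definite. The next result adapts Filippov's spiral example [21].

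**Proposition 7.** *Let $G+G^\top\succ0$. The following are equivalent:*

1. *$G$ is symmetric.*
2. *For every polyhedral norm, every solution of $\dot x\in-G\,\partial\|x\|$ has finitely many analytic pieces on each compact time interval.*

*Proof.* Theorem 1 shows that 1 implies 2.

Suppose that $G$ is not symmetric. A linear change of variables acts on $G$ by congruence. So we may assume that $G$ preserves a plane and acts on it by $x\mapsto x+\kappa x^\perp$, with $\kappa>0$. Here $x^\perp$ is $x$ rotated by $\pi/2$.

Choose $k\ge2$ with $\tau:=\tan(\pi/2k)<\kappa$. In that plane, take the norm whose unit ball is a regular $2k$-gon of inradius $1$. Add any polyhedral norm on the orthogonal complement.

In the sector with unit normal $e$, the planar solution has velocity $-e-\kappa e^\perp$. Its norm decreases at unit rate. Crossing one sector multiplies the norm by $(\kappa-\tau)/(\kappa+\tau)\in(0,1)$. So the solution turns infinitely many corners before it reaches $0$ in finite time. ∎

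Analyticity cannot be replaced by $C^\infty$ smoothness. Take $\dot x=\lambda$ and $0\le\lambda\perp\lambda+h(t)\ge0$, with $h(t)=e^{-1/t^2}\sin(1/t)$. This system satisfies (P) and switches infinitely often near $t=0$.
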